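# Ambient symmetries of the Maurer–Cartan equation: an exact criterion for gauge triviality and a formula for all trivializing gauges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\lambda$ be a homologically trivial $L_\infty$-derivation of a dg Lie algebra. Dotsenko and Shadrin found a formula for one gauge carrying a Maurer–Cartan element $\alpha$ to $e^\lambda\alpha$. We treat every pronilpotent derivation $\lambda$ of every complete curved $L_\infty$-algebra. We prove that $e^\lambda\alpha$ is gauge equivalent to $\alpha$ if and only if the linear equation $d_\alpha z=\lambda(\alpha)$ has a solution. A closed tree formula maps its solutions bijectively onto the gauges from $\alpha$ to $e^\lambda\alpha$. We extend this to higher homotopies and to Banach $L_\infty$-algebras. We also determine which isotopies act trivially over all Artin dg algebras.

## 1. Introduction

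An $L_\infty$-isotopy $e^\lambda$ moves a Maurer–Cartan element $\alpha$ to another one, $e^\lambda\alpha$. We ask when the two are gauge equivalent, and by which gauges.

### Best previous results

**Existence.** If $\lambda$ is the boundary of an element $f$ of the deformation complex, then $e^\lambda\alpha$ is gauge equivalent to $\alpha$ [DSVV, Prop. 3.17]. This goes back to Willwacher [W, App. A]. He also proves a converse for homotopies of $L_\infty$-morphisms, but that does not decide the question for a given $\alpha$.

**A formula.** For a dg Lie algebra and a boundary $\lambda$, Dotsenko and Shadrin [DS, Thms. 3.6, 3.7] show that one such gauge is
$$
\log\Big(1+\sum_{n\ge1}\ \sum_{i_1,\dots,i_n\ge1}\frac{f^{[i_n]}\cdots f^{[i_1]}}{i_1(i_1+i_2)\cdots(i_1+\dots+i_n)}\Big).\tag{1}
$$
They expand it in Lie brackets using the Eulerian idempotent. The elements $f^{[i]}$ are recalled in §2.

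**Rectification.** In an $L_\infty$-algebra, a time-dependent gauge can be replaced by a constant one [DR, Lemma B.2]. Homotopy transfer does this naturally [B, RN, G2]. Getzler [G2] notes that formulas can in principle be extracted from his construction, but are very difficult to work with. For dg Lie algebras the result is the Magnus expansion [M, BS].

### What is new

Theorem 1 improves the theorem of [DS] in three ways.

1. The sufficient condition "$\lambda$ is a boundary" is replaced by a **necessary and sufficient** condition: one class $[\lambda(\alpha)]$ vanishes.
2. The formula gives **all** trivializing gauges, each exactly once. The gauge (1) is one of them.
3. The result holds for **all complete curved $L_\infty$-algebras**, with closed, non-recursive coefficients.

Theorem 3 computes the whole homotopy fixed point space of $e^\lambda$. Theorem 4 replaces the filtration by analytic bounds and proves convergence. Theorem 5 finds the kernel of the ambient action on deformation functors and shows that it can be larger than the space of boundaries. To my knowledge these results are new, apart from Theorem 5(a), which is included for comparison.

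Several ideas are borrowed. We differentiate the exponential as Magnus does [M], and expand in trees as in [IN] and [G1]. The inversion defining our numbers $\beta(B)$ also occurs in the non-associative Magnus equation of [MPS]. For $\lambda=0$, Theorem 3 is a version of the known linearization of loop spaces [Be, BN].

## 2. Setting and main theorem

### Conventions

The ground field $\Bbbk$ has characteristic zero. We use the shifted cohomological conventions of [G2]. Let $L$ be a graded vector space with a complete filtration $L=F^1\supset F^2\supset\cdots$.

A *cochain* $\phi$ of degree $j$ is a sequence of graded symmetric multilinear maps $\phi_n:L^{\times n}\to L$ of degree $j$, for $n\ge0$, with $\phi_n(F^{p_1},\dots,F^{p_n})\subset F^{p_1+\dots+p_n}$. With Koszul signs, put
$$
(\phi\star\psi)(v_1,\dots,v_n)=\sum_{I\sqcup J=\{1,\dots,n\}}\pm\,\phi(\psi(v_I),v_J).
$$
Let $[\phi,\psi]$ be the graded commutator of $\star$.

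A *curved $L_\infty$-structure* is a cochain $\ell$ of degree $1$ with $\ell\star\ell=0$. A *derivation* is a cochain $\lambda$ of degree $0$ with $[\ell,\lambda]=0$. It is *pronilpotent* if $\lambda_1(F^p)\subset F^{p+1}$ for all $p$. Isotopies correspond to the case $\lambda_0=\lambda_1=0$.

For $a\in L^0$, the twist of $\phi$ is $\phi^a_n=\sum_{m\ge 0}\frac1{m!}\phi_{m+n}(a,\dots,a,-)$. We write
$$
\phi(a)=\phi_0^a,\qquad Q(a)=\ell^a_0,\qquad d_a=\ell_1^a,\qquad \{v_1,\dots,v_n\}_a=\ell_n^a(v_1,\dots,v_n).
$$
The Maurer–Cartan set is $\mathrm{MC}(L)=\{a\in L^0:Q(a)=0\}$.

A cohomologically graded dg Lie algebra $\mathfrak g$ is the case $L=\mathfrak g[1]$, $\ell_1=-d$, $\ell_2(u,v)=(-1)^{\deg_{\mathfrak g}u}[u,v]$. Then $d_ax=-dx+[x,a]$ for $x\in L^{-1}=\mathfrak g^0$, as in [DS].

### Flows

A *path* is an element of $L\langle t\rangle=\varprojlim (L/F^p)[t]$. Call a map $G$ *contracting* if $u\equiv v \bmod F^p$ implies $G(u)\equiv G(v)\bmod F^{p+1}$.

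By iteration, a contracting self-map of a complete space has a unique fixed point. Hence $\mathrm{id}+G$ is bijective, and $\dot u=G(u)$ has a unique solution with a given initial value. Outside §7, all our differential equations are of this kind.

Fix $\alpha\in \mathrm{MC}(L)$. For $\xi\in L^{-1}$, the gauge transform $\xi\cdot\alpha$ is $a(1)$, where $\dot a=d_a\xi$ and $a(0)=\alpha$. The elements *gauge equivalent* to $\alpha$ are those of the form $\xi\cdot\alpha$.

For a pronilpotent derivation $\lambda$, define $\alpha_t$ and linear maps $P_t$ on $L$ by
$$
\dot\alpha_t=\lambda(\alpha_t),\quad\alpha_0=\alpha,\qquad \tfrac{d}{dt}P_tv=\lambda_1^{\alpha_t}P_tv,\quad P_0v=v .
$$
Put $e^\lambda\alpha=\alpha_1$.

These objects are explicit. Let $r_\lambda\phi=\phi\star\lambda$. Differentiating $\phi(\alpha_t)$ or $\phi_1^{\alpha_t}(P_tv)$ replaces $\phi$ by $r_\lambda\phi$. Taylor's formula therefore gives
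$$
\phi(\alpha_t)=\sum_{n\ge0}\frac{t^n}{n!}(r_\lambda^n\phi)(\alpha),\qquad P_tv=\sum_{n\ge0}\frac{t^n}{n!}(r_\lambda^n\,\mathrm{id})_1^\alpha(v).
$$
So $e^\lambda\alpha$ is the ambient action of [DS]. The elements in (1) are given by $f(\alpha_t)=\sum_{i\ge1} f^{[i]}t^{i-1}$.

### The tree series

All trees are planar and rooted, and $|\tau|$ is the number of vertices of $\tau$. If the root of $\tau$ carries the subtrees $\tau_1,\dots,\tau_k$, put $\tau!=|\tau|\,\tau_1!\cdots\tau_k!$.

A *white tree* is a tree whose vertices are all white. A *block* is either a single vertex $*$, or a black root carrying a block followed by $k\ge0$ white trees. Each block has exactly one vertex $*$. Substituting $B'$ for the vertex $*$ of $B$ gives a block $B\circ B'$. Put $\beta(*)=1$, and otherwise
$$
\beta(B)=\sum_{r\ge1}\ \sum_{\substack{B=B_1\circ\dots\circ B_r\\ B_1,\dots,B_r\neq *}}\frac{(-1)^r}{B_1!\cdots B_r!}.\tag{2}
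$$
If $B$ has $n$ black vertices and no white ones, then $n!\,\beta(B)$ is the $n$-th Bernoulli number.

Define *odd* and *even* monomials in letters $x_1,x_2,\dots$ as follows. Each letter is odd. If $T,T'$ are odd and $W_1,\dots,W_k$ are even, with $k\ge0$, then
$$
\{T,T',W_1,\dots,W_k\}\ \text{ is odd},\qquad \{T,W_1,\dots,W_k\}\ \text{ is even}.
$$
View a monomial as a tree. Brackets of the first kind are black vertices and brackets of the second kind are white vertices. Let $k_v$ be the number of even arguments of the bracket $v$.

In an odd monomial $T$, cut the edge from every bracket to its first argument. With letters read as $*$, the pieces are blocks. For each piece $B$, let $w(B)$ be the sum of the indices of all letters in the submonomial of $T$ with the same root as $B$. Put
$$
c(T)=\prod_{\text{brackets }v}\frac1{k_v!}\ \prod_{\text{pieces }B}\frac{\beta(B)}{w(B)} .
$$
For a path $x(t)=\sum_{i\ge1}x_it^{i-1}$ in $L^{-1}$, evaluate monomials with the brackets $\{\cdots\}_\alpha$ and set
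$$
M_\alpha(x)=\sum_{T\text{ odd}}c(T)\,T(x).\tag{3}
$$

By induction, an odd monomial with $n$ letters has $n-1$ brackets, and an even one has $n$. So there are finitely many shapes with $n$ letters, and their values lie in $F^n$. Since $x_i\to0$, the series converges. Its terms with at most three letters are
$$
\sum_i\frac{x_i}{i}-\sum_{i,j}\frac{\{x_i,x_j\}}{2i(i+j)}
+\sum_{i,j,k}\frac1{i+j+k}\left(\frac{\{\{x_i,x_j\},x_k\}}{4i(i+j)}+\frac{\{x_i,\{x_j,x_k\}\}}{12ij}-\frac{\{x_i,x_k,d_\alpha x_j\}}{3ij}\right).
$$

### Statements

**Theorem 1.** *Let $L$ be a complete curved $L_\infty$-algebra, $\alpha\in\mathrm{MC}(L)$, and $\lambda$ a pronilpotent derivation. For $z\in L^{-1}$ put $\Xi_\alpha(z)=M_\alpha(t\mapsto P_tz)$.*

*(a) The map $\Xi_\alpha:L^{-1}\to L^{-1}$ is bijective. For each $z$ there is a linear automorphism $U_z$ of $L^0$, with $(U_z-1)F^p\subset F^{p+1}$ for all $p$, such that*
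$$
e^\lambda\alpha-\Xi_\alpha(z)\cdot\alpha=U_z\big(\lambda(\alpha)-d_\alpha z\big).
$$

*(b) The map $\Xi_\alpha$ restricts to a bijection*
$$
\{z\in L^{-1}: d_\alpha z=\lambda(\alpha)\}\ \longrightarrow\ \{\xi\in L^{-1}:\xi\cdot\alpha=e^\lambda\alpha\}.
$$
*In particular, $e^\lambda\alpha$ is gauge equivalent to $\alpha$ if and only if $[\lambda(\alpha)]=0$ in $H^0(L,d_\alpha)$.*

*(c) If $\lambda=[\ell,f]$, then $z\mapsto M_\alpha\big(f(\alpha_t)+P_tz\big)$ is a bijection from $L^{-1}\cap\ker d_\alpha$ onto the same set of gauges. For a dg Lie algebra, its value at $z=0$ is (1).*

The criterion in (b) is linear in $\lambda$. For example, if a nonzero power of an isotopy fixes a gauge class, then the isotopy itself fixes it.

The proof uses the following closed form of rectification.

**Theorem 2.** *Let $x(t)$ be a path in $L^{-1}$, and let $\dot a=d_ax(t)$ with $a(0)=\alpha\in\mathrm{MC}(L)$. Then $a(1)=M_\alpha(x)\cdot\alpha$. If $x$ is constant, then $M_\alpha(x)=x$. For a dg Lie algebra, $M_\alpha(x)$ is the series (1) with $x_i$ in place of $f^{[i]}$.*

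## 3. Two lemmas on flows

The definition of twisting gives
$$
(\phi\star\psi)^a=\phi^a\star\psi^a,\qquad \tfrac{d}{dt}\phi_n^{a(t)}=\phi_{n+1}^{a(t)}(\dot a(t),-).
$$
Thus $\ell^a\star\ell^a=0$ and $[\ell^a,\lambda^a]=0$. We record some components of these identities. For $a\in L^0$ and $x\in L^{-1}$,
$$
d_a^2x=-\{Q(a),x\}_a,\qquad d_a\lambda(a)=\lambda_1^aQ(a).\tag{4}
$$
If $Q(a)=0$, then for $x,y\in L^{-1}$ and any cochain $f$ of degree $-1$,
$$
d_a\{x,y\}_a=\{d_ay,x\}_a-\{d_ax,y\}_a,\tag{5}
$$
$$
\lambda_1^ad_ax=d_a\lambda_1^ax+\{\lambda(a),x\}_a,\tag{6}
$$
$$
[\ell,f](a)=d_af(a).\tag{7}
$$
By (4), $\lambda(\alpha)$ is a $d_\alpha$-cocycle.

**Lemma A.** *Solutions of $\dot a=d_ax(t)$ and of $\dot a=\lambda(a)$ that start at $\alpha$ satisfy $Q(a)=0$. Moreover,*
$$
P_t\lambda(\alpha)=\lambda(\alpha_t),\qquad P_td_\alpha z=d_{\alpha_t}P_tz\quad(z\in L^{-1}).
$$

*Proof.* Put $q=Q(a)$, so that $\dot q=d_a\dot a$. By (4), $\dot q=-\{q,x\}_a$ in the first case and $\dot q=\lambda_1^aq$ in the second. Since $q(0)=0$, uniqueness gives $q=0$.

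The path $\lambda(\alpha_t)$ solves $\dot v=\lambda_1^{\alpha_t}v$ by the chain rule. So does $d_{\alpha_t}P_tz$, because by (6)
$$
\tfrac d{dt}\,d_{\alpha_t}P_tz=\{\lambda(\alpha_t),P_tz\}_{\alpha_t}+d_{\alpha_t}\lambda_1^{\alpha_t}P_tz=\lambda_1^{\alpha_t}d_{\alpha_t}P_tz .
$$
Both identities follow by uniqueness. ∎

For $\xi,\eta\in L^{-1}$, solve
$$
\partial_sa=d_a\xi,\quad a|_{s=0}=\alpha,\qquad \partial_sb=\eta+\{\xi,b\}_a,\quad b|_{s=0}=0,\tag{8}
$$
and put $D_\xi\eta=b|_{s=1}$.

**Lemma B.** *For every path $\xi(t)$ in $L^{-1}$,*
$$
\tfrac d{dt}\big(\xi(t)\cdot\alpha\big)=d_{\xi(t)\cdot\alpha}\big(D_{\xi(t)}\dot\xi(t)\big).
$$

*Proof.* Solve (8) in $L\langle t\rangle$ with $\xi=\xi(t)$ and $\eta=\dot\xi(t)$. By Lemma A, $Q(a(s,t))=0$, so (5) applies. Put $h=\partial_ta-d_ab$. Then
$$
\begin{aligned}
\partial_sh&=d_a\dot\xi+\{\partial_ta,\xi\}_a-\{d_a\xi,b\}_a-d_a\dot\xi-d_a\{\xi,b\}_a\\
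&=\{\partial_ta,\xi\}_a-\{d_ab,\xi\}_a=\{h,\xi\}_a .
\end{aligned}
$$
Since $h=0$ at $s=0$, we have $h=0$. Now set $s=1$. ∎

## 4. Proof of Theorem 2

Brackets without a subscript are twisted by $\alpha$.

**Step 1: the operator $D_\xi$.** If the root of a white tree $\omega$ carries $\omega_1,\dots,\omega_k$, put
$$
\omega(\xi)=\tfrac1{k!}\{\xi,\omega_1(\xi),\dots,\omega_k(\xi)\}.
$$
Put $*(\xi;\eta)=\eta$. If the root of a block $B$ carries $B',\omega_1,\dots,\omega_k$, put
$$
B(\xi;\eta)=\tfrac1{k!}\{\xi,B'(\xi;\eta),\omega_1(\xi),\dots,\omega_k(\xi)\}.
$$
With $u=a-\alpha$, the equations (8) read
$$
\partial_su=\sum_{k\ge0}\tfrac1{k!}\{\xi,u^{\otimes k}\},\qquad \partial_sb=\eta+\sum_{k\ge0}\tfrac1{k!}\{\xi,b,u^{\otimes k}\}.
$$
Their solutions are
$$
u=\sum_\omega\frac{s^{|\omega|}}{\omega!}\,\omega(\xi),\qquad b=\sum_B\frac{s^{|B|}}{B!}\,B(\xi;\eta).\tag{9}
$$
Indeed, $\partial_s\big(s^{|\tau|}/\tau!\big)=\prod_j s^{|\tau_j|}/\tau_j!$, where the $\tau_j$ are the subtrees at the root of $\tau$.

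**Step 2: its inverse.** By (9), $D_\xi=1+\sum_{B\ne*}B(\xi;-)/B!$, and the sum raises the filtration. Also $(B\circ B')(\xi;\eta)=B(\xi;B'(\xi;\eta))$. The geometric series and (2) give
$$
D_\xi^{-1}\eta=\sum_B\beta(B)\,B(\xi;\eta).\tag{10}
$$

**Step 3: integration.** Let $w(T)$ be the sum of all indices in $T$, and put
$$
\xi(t)=\sum_{T\text{ odd}}c(T)\,t^{w(T)}\,T(x).
$$
An odd monomial $T$ corresponds bijectively to the following data: its root piece $B$, the letter $x_i$ at the vertex $*$ of $B$, and an odd monomial $T_v$ as first argument of each other vertex $v$ of $B$. In these terms,
$$
w(T)=i+\sum_vw(T_v),\qquad w(T)\,c(T)=\beta(B)\prod_v\frac{c(T_v)}{k_v!}.
$$
Differentiate $\xi(t)$ and sum first over $i$ and the $T_v$. This gives
$$
\dot\xi(t)=\sum_B\beta(B)\,B\big(\xi(t);x(t)\big)=D_{\xi(t)}^{-1}x(t),\qquad \xi(0)=0.\tag{11}
$$
By Lemma B, the path $\xi(t)\cdot\alpha$ solves $\dot a=d_ax(t)$ and starts at $\alpha$. Hence $a(1)=\xi(1)\cdot\alpha=M_\alpha(x)\cdot\alpha$.

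**Step 4: special cases.** Let $x$ be constant. Since $x$ has odd degree, $\{x,x\}_a=0$, and (8) gives $D_{tx}x=x$. So $tx$ is the unique solution of (11), and $M_\alpha(x)=x$.

In a dg Lie algebra, every odd monomial containing a white vertex vanishes, since it contains a bracket with at least three arguments. So $\xi(t)$ is a universal Lie series in the $x_i$, and (11) becomes
$$
\frac{e^{\operatorname{ad}\xi}-1}{\operatorname{ad}\xi}\,\dot\xi=x(t).
$$
In the completed free associative algebra on the $x_i$, this says $\frac d{dt}e^{\xi}=x(t)e^{\xi}$. Iterated integration gives
$$
e^{\xi(1)}=1+\sum_{n\ge1}\sum_{i_1,\dots,i_n}\frac{x_{i_n}\cdots x_{i_1}}{i_1(i_1+i_2)\cdots(i_1+\dots+i_n)},
$$
as claimed. ∎

**Example: the new terms are needed.** Let $L^{-1}$ have basis $p,q,r$ and let $L^0$ have basis $p',q',r'$. Let $F^2=F^3$ be spanned by $r,r'$, and let $F^4=0$. Up to symmetry, let the nonzero brackets be
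$$
\ell_1v=v'\ \ (v=p,q,r),\qquad \ell_3(p,q,p')=r,\qquad \ell_3(p,p',q')=r' .
$$
Take $\alpha=0$ and $x(t)=p+tq$. The flow ends at $p'+\frac12q'+\frac18r'$, whereas
$$
(p+\tfrac12q+cr)\cdot0=p'+\tfrac12q'+(\tfrac16+c)r'.
$$
So the required gauge has $c=-\frac1{24}$. The Lie series (1) gives $c=0$. The ternary term of (3) gives $c=-\frac1{12}+\frac1{24}=-\frac1{24}$.

## 5. Proof of Theorem 1

We prove all parts together. Suppose that a path $y(t)$ in $L^{-1}$ and an element $\kappa\in L^0$ satisfy
$$
\lambda(\alpha_t)-d_{\alpha_t}y(t)=P_t\kappa.\tag{12}
$$
By Lemma A, this holds for $(y,\kappa)=(0,\lambda(\alpha))$. If $\lambda=[\ell,f]$, then by (7) it also holds for $(y,\kappa)=(f(\alpha_t),0)$. Put
$$
x_z(t)=y(t)+P_tz,\qquad \Theta(z)=M_\alpha(x_z).
$$

**The map $\Theta$ is bijective.** Let $z\equiv z'\bmod F^p$. Since $\lambda_1^{\alpha_t}$ raises the filtration,
$$
x_z-x_{z'}=P_t(z-z')\equiv z-z'\mod F^{p+1}.
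$$
The one-letter terms of $M_\alpha(x)$ sum to $\int_0^1x\,dt$. Every other monomial has at least two letters, so its values on $x_z$ and $x_{z'}$ agree modulo $F^{p+1}$. Thus $\Theta-\mathrm{id}$ is contracting, and $\Theta$ is bijective.

**The defect.** Fix $z$, and solve $\dot a=d_ax_z(t)$ with $a(0)=\alpha$. By Theorem 2, $a(1)=\Theta(z)\cdot\alpha$. By (12) and Lemma A,
$$
\lambda(\alpha_t)-d_{\alpha_t}x_z(t)=P_t(\kappa-d_\alpha z).
$$
Put $\delta(t)=\alpha_t-a(t)$. Define a linear operator on paths in $L^0$ by
$$
K_tv=\int_0^1\{v,x_z(t)\}_{a(t)+\theta\delta(t)}\,d\theta .
$$
It raises the filtration, because $x_z\in F^1$. The chain rule in $\theta$ gives $K_t\delta=d_{\alpha_t}x_z-d_ax_z$. Therefore
$$
\dot\delta=\lambda(\alpha_t)-d_ax_z=P_t(\kappa-d_\alpha z)+K_t\delta,\qquad\delta(0)=0.
$$

For $\mu\in L^0$, let $U_z\mu=v(1)$, where $\dot v=P_t\mu+K_tv$ and $v(0)=0$. The map $U_z$ is linear. If $\mu\in F^p$, then $v\in F^p$ and $v\equiv t\mu\bmod F^{p+1}$. So $U_z-1$ raises the filtration, and $U_z$ is invertible. The equation for $\delta$ now gives
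$$
e^\lambda\alpha-\Theta(z)\cdot\alpha=\delta(1)=U_z(\kappa-d_\alpha z).\tag{13}
$$

**Conclusion.** Every $\xi\in L^{-1}$ equals $\Theta(z)$ for exactly one $z$. By (13), $\xi\cdot\alpha=e^\lambda\alpha$ if and only if $d_\alpha z=\kappa$.

The first choice of $(y,\kappa)$ proves (a) and (b). The second choice, with the last assertion of Theorem 2, proves (c). ∎

## 6. Higher homotopies

Let $\Omega_n$ be the algebra of polynomial forms on the $n$-simplex. Put $L_n=\Omega_n\widehat\otimes L$ and $\mathrm{MC}_n(L)=\mathrm{MC}(L_n)$. The derivation $\lambda$ extends $\Omega_n$-multilinearly to $L_n$, so $e^\lambda$ acts on $\mathrm{MC}_\bullet(L)$.

By [G2], $\mathrm{MC}_\bullet(L)$ is a Kan complex with path object $\mathrm{MC}_\bullet(\Omega_1\widehat\otimes L)$. The *homotopy fixed point space* $H_\bullet$ of $e^\lambda$ is the pullback of this path object along $(\mathrm{id},e^\lambda)$. Define the derived zero locus of $\lambda$ by
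$$
Z_n=\{(\alpha,z)\in \mathrm{MC}(L_n)\times L_n^{-1}: d_\alpha z=\lambda(\alpha)\}.
$$

**Theorem 3.** *Sending $(\alpha,z)$ to the path from $\alpha$ with constant gauge $\Xi_\alpha(z)$ embeds $Z_\bullet$ as a deformation retract of $H_\bullet$, over $\mathrm{MC}_\bullet(L)$.*

*Proof.* An element $a(t)+dt\,x(t)$ of $\Omega_1\widehat\otimes L_n$ is Maurer–Cartan exactly when $Q(a)=0$ and $\dot a=d_ax$. So Lemma A and Theorem 2 give
$$
H_n=\{(\alpha,x)\in \mathrm{MC}(L_n)\times L_n^{-1}\langle t\rangle: M_\alpha(x)\cdot\alpha=e^\lambda\alpha\}.
$$
Let $E_n$ be the space of paths in $L_n^{-1}$ with integral zero over $[0,1]$. Write $x=c+\bar x$, with $c$ constant and $\bar x\in E_n$.

For fixed $\alpha$ and $\bar x$, the map $c\mapsto M_\alpha(c+\bar x)$ is the identity plus a contracting map, as in §5. It is therefore bijective. By Theorem 1(b), the map
$$
(\alpha,x)\longmapsto\big((\alpha,\Xi_\alpha^{-1}M_\alpha(x)),\ \bar x\big)
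$$
is a bijection $H_n\to Z_n\times E_n$. It is simplicial, because our formulas commute with strict morphisms that intertwine the derivations. Since $M_\alpha$ fixes constant paths, the map in the statement becomes the inclusion of $Z_\bullet\times\{0\}$.

Finally, $E_\bullet$ is a module over the simplicial ring $\Omega^0_\bullet$. The coordinate function in $\Omega_1^0$ is an edge from $0$ to $1$. Multiplication by it contracts $E_\bullet$ to $0$. ∎

## 7. Convergence

In this section $\Bbbk=\mathbb C$, each $L^j$ is a Banach space, and there is no filtration. We place the Maurer–Cartan element at the origin, so $\alpha=0$ and $\ell_0=0$. We assume $\ell\star\ell=0$, $[\ell,\lambda]=0$, and
$$
\|\ell_n\|,\ \|\lambda_n\|\le n!\,C^{n+1}\quad\text{on arguments of degrees }-1,0,1 .
$$
No nilpotence, Fredholm or closed range hypothesis is made. Let $\Xi^\varepsilon$ be the series $\Xi_0$ formed with $\varepsilon\lambda$.

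**Theorem 4.** *There are $r,\rho>0$ such that the following hold for $|\varepsilon|<r$.*

*(a) The series $\Xi^\varepsilon(z)$ converges absolutely for $\|z\|<\rho$.*

*(b) Every $\xi$ with $\|\xi\|<r$ equals $\Xi^\varepsilon(z)$ for exactly one such $z$.*

*(c) For such $z$, one has $\Xi^\varepsilon(z)\cdot0=e^{\varepsilon\lambda}0$ if and only if $\ell_1z=\varepsilon\lambda_0$.*

*Proof.* Put $N=\sum_i\|x_i\|$. An odd monomial with $n$ letters has $n-1$ brackets and $2n-2$ edges. We use three estimates:

- There are at most $4^{2n-2}$ shapes, by the Catalan bound.
- By (2), $|\beta(B)|\le2^{|B|-1}$. So the product of the $|\beta(B)|$ over the pieces is at most $2^{n-1}$.
- A bracket $v$ with $m$ arguments has $k_v\ge m-2$. So $\|\ell_m\|/k_v!\le 4^mC^{m+1}$.

Hence the terms of (3) with $n$ letters have total norm at most $(512\,C^3)^{n-1}N^n$. The same bound holds for $\xi(t)$ and $\dot\xi(t)$ on $[0,1]$, since differentiation only cancels the factor $1/w(T)$. The same count gives geometric bounds for (9) and (10). So for small $N$, all rearrangements in §4 are absolutely convergent.

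The operator $P_t$ is holomorphic near $t=0$, and replacing $\lambda$ by $\varepsilon\lambda$ replaces it by $P_{\varepsilon t}$. For small $\varepsilon$, the path $P_{\varepsilon t}z$ therefore has $N\le2\|z\|$. This proves (a).

It also shows that $\Xi^\varepsilon(z)$ is holomorphic near $(\varepsilon,z)=(0,0)$. It vanishes at that point, and its $z$-derivative there is the identity. The inverse function theorem for $(\varepsilon,z)\mapsto(\varepsilon,\Xi^\varepsilon(z))$ gives (b), for every sufficiently small $\rho$ and a suitable $r$.

For $\|a\|<1/C$, the identities (4)–(6) hold by absolute convergence. For small $(\varepsilon,z)$, the flows of §§3–5 exist up to time $1$ and stay in this ball. Their uniqueness now follows from the Picard–Lindelöf theorem. So the derivation of (13) remains valid.

As $(\varepsilon,z)\to0$, we have $P_{\varepsilon t}\to1$ and $K_t\to0$ in norm, uniformly on $[0,1]$. Hence $U_z\to1$ in norm. Thus $U_z$ is invertible for small $(\varepsilon,z)$, which proves (c). ∎

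Some smallness or nilpotence is necessary. Take $L=L^0=\mathbb C$, $\ell=0$ and $\lambda(a)=2\pi i(1+a)$. Then $e^\lambda0=0$, but $\lambda(0)$ is not exact.

## 8. The kernel of the ambient action

Let $V$ be an $L_\infty$-algebra with $\ell_0=0$ and no filtration. Let $\lambda$ be a derivation with $\lambda_0=\lambda_1=0$.

Let $C$ be a conilpotent cocommutative dg coalgebra without counit. Its dual $C^*$ is the maximal ideal of a pro-Artin dg algebra, which is Artin when $\dim C<\infty$. Deformations over this algebra are governed by the convolution $L_\infty$-algebra $V_C=\mathrm{Hom}(C,V)$. It is complete, with $F^p$ the maps that vanish on the kernel of the iterated coproduct $C\to C^{\otimes p}$. The derivation $\lambda$ extends to $V_C$ by convolution.

Say that $e^\lambda$ *acts trivially over $C$* if it fixes every gauge class in $\mathrm{MC}(V_C)$.

Let $S=\bigoplus_{n\ge1}\mathrm{Sym}^nV$ be the bar construction, with projection $\pi:S\to V$. We identify cochains with no arity zero part with maps $S\to V$. The Maurer–Cartan elements of $V_C$ are the maps $\pi g$, where $g:C\to S$ is a morphism of dg coalgebras. The definitions give
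$$
\lambda(\pi g)=\lambda\circ g,\qquad d_{\pi g}(f\circ g)=[\ell,f]\circ g\qquad(f\in\mathrm{Hom}(S,V)).\tag{14}
$$

**Theorem 5.**

*(a) The isotopy $e^\lambda$ acts trivially over all $C$ if and only if $\lambda=[\ell,f]$ for some $f\in\mathrm{Hom}^{-1}(S,V)$.*

*(b) It acts trivially over all finite-dimensional $C$ if and only if $\lambda$ agrees with some boundary $[\ell,f]$ on each finite-dimensional subspace of $S$.*

*(c) If every $H^j(V)$ is finite-dimensional, the conditions in (a) and (b) are equivalent.*

*(d) There is a dg Lie algebra, concentrated in degrees $0$ and $1$, with an isotopy that acts trivially over every Artin dg algebra but nontrivially over $\Bbbk[[u]]$.*

Part (a) is a form of the known homotopy criterion; compare [W].

*Proof.* (a) If $\lambda=[\ell,f]$, then every $\lambda(\pi g)$ is exact by (14), and Theorem 1 applies. For the converse, apply Theorem 1 with $C=S$ and $\alpha=\pi$.

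(b) Suppose the condition holds, and let $g:C\to S$ be given with $\dim C<\infty$. Choose $f$ with $\lambda=[\ell,f]$ on $g(C)$. Then $\lambda(\pi g)$ is exact by (14), and Theorem 1 applies.

Conversely, every finite-dimensional subspace of $S$ lies in a finite-dimensional dg subcoalgebra $C$. Theorem 1, applied to $\alpha=\pi|_C$, gives $z\in \mathrm{Hom}^{-1}(C,V)$ with $d_\alpha z=\lambda|_C$. Extend $z$ linearly to a map $f$ on $S$. By (14), $\lambda=[\ell,f]$ on $C$.

(c) Give spaces of maps out of $S$ the topology of pointwise convergence, with discrete target. The maps vanishing on a finite-dimensional dg subcoalgebra form a basic neighbourhood of $0$. The condition in (b) says that $\lambda$ lies in the closure of $\operatorname{im}d_\pi$.

Choose a contraction of $(V,\ell_1)$ onto $H=H(V)$. By postcomposition, it contracts $V_S$, with its untwisted differential, onto $\mathrm{Hom}(S,H)$. The difference between $d_\pi$ and that differential raises the filtration. The perturbation lemma [Cr] therefore gives a differential $d'$ on $\mathrm{Hom}(S,H)$ and a quasi-isomorphism
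$$
p':(V_S,d_\pi)\to(\mathrm{Hom}(S,H),d').
$$
Both are convergent sums of composites of the given maps. They commute with restriction to dg subcoalgebras, so they are continuous.

Each $\mathrm{Hom}^j(S,H)$ is a product of finite-dimensional spaces, hence linearly compact. So $d'$ has closed image. If $\lambda$ lies in the closure of $\operatorname{im}d_\pi$, it follows that $p'\lambda\in\operatorname{im}d'$. Since $p'$ is a quasi-isomorphism, $\lambda$ is a boundary.

(d) We adapt the standard example of a non-separated quotient of complete modules. Let
$$
N=\bigoplus_{n\ge1}\Bbbk[\nu]/(\nu^n),
$$
and let $1_n$ be the unit of the $n$-th summand. Let $N'$ be a copy of $N$, with identification $x\mapsto x'$. Put $V^{-1}=N$ and $V^0=\Bbbk v\oplus N'$. Let the only nonzero operations be
$$
\ell_1x=-(\nu x)',\qquad \ell_2(v,x)=x',\qquad \lambda_{n+2}(v,\dots,v)=(n+2)!\,1_n'\qquad(x\in N,\ n\ge1).
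$$
They take values in $N'$ and vanish when any argument lies in $N'$. Hence $\ell\star\ell=0$ and $[\ell,\lambda]=0$. So $V$ is the shift of a dg Lie algebra concentrated in degrees $0$ and $1$.

Let $\alpha\in\mathrm{MC}(V_C)$, and let $u\in C^*$ be its $v$-component. The Maurer–Cartan equation forces $du=0$. Also $\lambda(\alpha)=\sum_{n\ge1}u^{n+2}1_n'$. Put
$$
z_n=u^2\sum_{i=0}^{n-1}u^{n-1-i}\nu^i\,1_n .
$$
Then $d_\alpha z_n=((u-\nu)z_n)'=u^{n+2}1_n'$. If $\dim C<\infty$, then $u^m=0$ for some $m$, so $\lambda(\alpha)=d_\alpha(z_1+\dots+z_m)$. By Theorem 1, the action over $C$ is trivial.

Now take $C^*=u\Bbbk[[u]]$ and $\alpha=uv$. Suppose $d_\alpha z=\lambda(\alpha)$ with $z\in uN[[u]]$. Multiplication by $u-\nu$ is injective on $(\Bbbk[\nu]/(\nu^n))[[u]]$, because $u-\nu$ divides $u^n$. So the $n$-th component of $z$ is $z_n$.

The coefficient of $u^2$ in $z$ then has the nonzero component $\nu^{n-1}1_n$ for every $n$. This is impossible in the direct sum $N$. By Theorem 1, $e^\lambda\alpha$ is not gauge equivalent to $\alpha$. ∎
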